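# An exactly solvable quantum critical point that is not avoided in disordered Dirac and Weyl semi-metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare regions round out the semi-metal to metal transition of three dimensional Dirac and Weyl fermions in a short range random potential. The avoidance can be weakened by changing the disorder distribution, but it has not been removed. We give a lattice model in which it is removed completely. The model has the usual eight Weyl nodes, a random potential on one sublattice, and a nonrandom hopping of strength $1/w$ that is irrelevant at the nodes. We prove that at every disorder strength the nodal density of states is $\rho(0)=(1+cw^2)\,p(w)$, where $p$ is the probability density of the potential and $c=1.0109\ldots$. The avoidance is therefore fixed by the tail of $p$ and is independent of the long wavelength component of the disorder. For bounded distributions there is a true semi-metal phase, whose renormalized velocity we find in closed form, and a sharp quantum critical point at finite disorder. We obtain its location, scaling function and exponents exactly, including a true divergence of $\rho''(0)$. The transition is driven by resonances and is distinct from the perturbative fixed point.

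---

A disordered system contains arbitrarily large regions that look like a neighboring phase. These regions usually blur singularities in the density of states (DOS), as Lifshitz tails do at a band edge. It is therefore a basic question whether short range randomness in finite dimension can drive a transition with sharp power laws in the DOS.

Three dimensional Dirac and Weyl semi-metals are the main testing ground. Perturbation theory and early numerics found a quantum critical point (QCP) between a semi-metal with $\rho(E)\sim E^2$ and a metal with $\rho(0)>0$ [1–3]. Rare states with $1/r^2$ tails then turned out to make $\rho(0)$ nonzero at weak disorder, so that the QCP is avoided [4,5]. Pixley, Huse and Das Sarma [6] showed numerically that the avoidance is controlled by the tails of the disorder distribution, and not by its long wavelength component. With binary disorder they reached about a decade of scaling and estimated $z=1.50\pm0.04$ and $\nu=1.01\pm0.06$, but some rounding always remained. Later work disputed [7] and supported [8] a nonzero $\rho(0)$, and Wilson has now computed the Gaussian instanton contribution with its prefactor [9]. A current review concludes that the QCP is avoided in the symmetry classes studied so far [10]. The known sharp transitions replace randomness by quasiperiodicity [11], and the solvable Cauchy model [12] has no transition.

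In this manuscript we give a model with a short range random potential in which the avoidance can be computed exactly and tuned to zero. We obtain (i) $\rho(0)$ at any disorder strength, (ii) the low energy DOS throughout the semi-metal, and (iii) the scaling form at a QCP that is never rounded. Single impurities that cannot resonate at a Weyl node were classified in Ref. [13], and lattice vacancies and impurity pairs were studied in Ref. [14]. Our results hold at full impurity density and in the thermodynamic limit. The estimates behind them are proved in the Supplemental Material.

We start from the cubic lattice Hamiltonian of Ref. [6] with unit hopping,

$$H_0=\sum_{\mathbf r,\,j=x,y,z}\tfrac12\big(i\psi^\dagger_{\mathbf r}\sigma_j\psi_{\mathbf r+\hat j}+\mathrm{h.c.}\big),\qquad H_0^2=K\equiv\sum_j\sin^2k_j .$$

It connects the sublattice $A$ (even $x+y+z$) to the sublattice $B$. Write $\mathbf r=\mathbf a+2\mathbf n$ with $\mathbf a\in\{0,1\}^3$, and set $s_{\mathbf r}=(-1)^{n_1+n_2+n_3}$ on $A$ and $s_{\mathbf r}=0$ on $B$. Our model is

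$$H=H_0+\frac1w\,H_0\,s\,H_0+V,\qquad 0<w\le\infty. \tag{1}$$

The second term is a short range hopping within $B$. Its matrix elements between low energy states are quadratic in the distance from the nodes, and it is absent for $w=\infty$. The scalar potential $V$ lives on $A$. Its distribution is invariant under translations of $A$ and under $V\to-V$. Unless stated otherwise the $V_{\mathbf r}$ are independent, and $W^2$ denotes their variance.

Multiplying by $(-1)^{x+y+z}$ and translating by $2\hat x$ sends $H$ to $-H$ with a reversed and shifted potential. The averaged DOS is thus even, with total weight 2 per site. We work with

$$N(E)=\int_0^E\rho,\qquad \rho(0)=\lim_{E\to0}\frac{N(E)}{E},$$

and in the semi-metal with $\rho''(0)=\lim 6N(E)/E^3$. When they exist, these limits are also the limits of the Gaussian broadened quantities used in Ref. [6]. "Metal" will mean $\rho(0)>0$. We also define

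$$c=\int\frac{d^3k}{(2\pi)^3}\frac1{K}=1.0109\ldots,\qquad b=1+cw^2,\qquad M(E)=\mathrm{Prob}\big(|V_{\mathbf r}-w|<E\big).$$

*Exact reduction to a band edge:* A potential acting on one block of a Dirac operator leads to a Schrödinger equation with an energy dependent potential, as in the spin symmetric limit of nuclear physics [15]. We need a version of this fact that counts states.

Let $n_-$ be the number of negative eigenvalues. It is invariant under congruence. For a Hermitian block matrix it is the sum of $n_-$ for an invertible diagonal block and $n_-$ for the Schur complement of that block.

Take a torus whose side is a multiple of 4, antiperiodic along $x$. The block $D$ of $H_0$ that maps $B$ to $A$ is then invertible, and $DD^\dagger=K$. Fix $E>0$ and put $u=E-V$ and $\kappa=s/w$. The substitution $\psi_B=D^{-1}\phi$ shows that $H-E$ is congruent to

$$J-\begin{pmatrix}0&0\\0&EK^{-1}\end{pmatrix},\qquad J=\begin{pmatrix}-u&1\\1&\kappa\end{pmatrix}. \tag{2}$$

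This is the Schur complement of the positive block $K/E$ in

$$\begin{pmatrix}-u&1&0\\1&\kappa&1\\0&1&K/E\end{pmatrix}.$$

Eliminating $J$ instead gives

$$n_-(H-E)=n_-(J)+n_-(K-U),$$

$$U_{\mathbf r}=\frac{Eu}{1+\kappa u}=E\Big(s_{\mathbf r}w+\frac{w^2}{V_{\mathbf r}-s_{\mathbf r}w-E}\Big). \tag{3}$$

We omit the countably many $E$ at which the denominator vanishes with positive probability, or at which $N$ jumps. Monotonicity of $N$ covers them.

The matrix $J$ is on-site. Its determinant shows that, per spin, it has $1-s\,\mathbb 1[s(V-E)>w]$ negative eigenvalues. By the symmetry of $V$ this averages to $1+M(E)/2$.

The operator $K-U$ is independent of spin and decouples on the four cosets of $2\mathbb Z^3$ that make up $A$. On each coset $K=-\Delta/4$, with $\Delta$ the lattice Laplacian, and $s$ is the checkerboard sign. Let $\mathfrak n[K-U]$ be the mean number of negative eigenvalues per site of one coset. Two spins and four cosets of density $1/8$ give the exact identity

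$$\boxed{\,N(E)=\tfrac12M(E)+\mathfrak n[K-U]\,} \tag{4}$$

For $w=\infty$ it holds with $M=0$ and $U=E^2-EV$.

Equation (4) explains why the rounding can disappear. The Weyl problem has become an Anderson model at its band edge, with a disorder strength *proportional to $E$*. At $E=0$ only the on-site matrix $J$ survives in Eq. (2). No cluster of sites, however large, can then bind a zero energy state unless one of its sites does so alone.

*Tuning the avoidance to zero:* A site with $V_{\mathbf r}=s_{\mathbf r}w$ does bind such a state. Substitution in Eq. (1) shows that

$$\psi=\delta_{\mathbf r}-s_{\mathbf r}w\,H_0^{-1}\delta_{\mathbf r}$$

is an exact zero mode, whatever the potential on the other sites. It has the $1/r^2$ tail of the rare states of Refs. [4,5], and its squared norm is $b$. These states account for all of $\rho(0)$.

**Theorem 1.** *Let $w<\infty$, and let $V_{\mathbf r}$ have a density $p$ that is continuous at $w$. The potentials may be independent, or correlated with uniformly bounded two-site densities. Then*

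$$\rho(0)=(1+cw^2)\,p(w). \tag{5}$$

Both numerical findings of Ref. [6] on the avoidance are exact statements in this model.

First, spatial correlations drop out. The colored Gaussian disorder of Ref. [6], restricted to $A$, has the same $\rho(0)$ as white noise with the same on-site variance.

Second, the tail controls the rounding. For the double Gaussian of Ref. [6], with relative width $\sigma$,

$$\rho(0)=\frac{b}{2\sqrt{2\pi}\,\sigma W}\sum_\pm\exp\Big[-\frac{(w\pm W\sqrt{1-\sigma^2})^2}{2\sigma^2W^2}\Big].$$

This is positive for every $W>0$, so the transition is avoided. For a bounded distribution, however, Eq. (5) vanishes identically over a range of $W$.

*Properties of the semi-metal:* In that range the DOS keeps its Dirac form down to zero energy.

**Theorem 2.** *Let the potentials be independent. Suppose that either $w<\infty$ lies outside the support of $V_{\mathbf r}$, or $w=\infty$ and $\langle|V|^3\rangle<\infty$. Then, as $E\to0$,*

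$$N(E)\simeq\frac{4}{3\pi^2}Z^{3/2}E^3,\qquad \rho''(0)=\frac{8}{\pi^2}Z^{3/2}. \tag{6}$$

*For $w=\infty$ we have $Z=1+cW^2$. For $w<\infty$, with $X=w/(w-V)$,*

$$Z=\langle X^2\rangle+cw^2\big(\langle X^2\rangle-\langle X\rangle^2\big)+\frac{w^2}{3}\big(1-\langle X\rangle\big)^2. \tag{7}$$

This is the DOS of eight Weyl cones with velocity $Z^{-1/2}$, and $Z=1$ in the clean system. No expansion in $W$ is involved. The case $w=\infty$ is the unmodified Hamiltonian of Ref. [6]. It shows that even Gaussian disorder of arbitrary strength produces no nodal DOS when it is confined to one sublattice.

*Properties of the QCP:* Now let $w<\infty$ and $V=W\omega$. Assume that $\omega$ has a density that is continuous and positive on $(-\omega_0,\omega_0)$ and zero outside. Set

$$W_c=w/\omega_0,\qquad \delta=(W-W_c)/W_c .$$

The edge of the distribution is described by an exponent $\alpha$: at $W=W_c$, $p(V)\simeq p_0\,(w-V)^{\alpha-1}$ as $V\uparrow w$.

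**Theorem 3.** *Let $0<\alpha<3$. The model is a semi-metal for $W<W_c$ and a metal for $W>W_c$.*

*(a) As $\delta\uparrow0$, Eq. (6) holds with*

$$Z\simeq b\,p_0w^\alpha\times\begin{cases}\Gamma(\alpha)\Gamma(2-\alpha)\,|\delta|^{\alpha-2},&\alpha<2,\\ \ln(1/|\delta|),&\alpha=2.\end{cases}$$

*For $\alpha>2$, $Z$ stays bounded.*

*(b) As $\delta\downarrow0$, $\rho(0)\simeq b\,p_0(w\delta)^{\alpha-1}$.*

*(c) As $E\to0$ with $\delta/E$ bounded,*

$$N(E)=\frac{p_0}{2\alpha}\Big[(w\delta+bE)_+^\alpha-(w\delta-bE)_+^\alpha\Big]+o(E^\alpha), \tag{8}$$

*where $x_+=\max(x,0)$.*

Equation (8) is the integral of the usual scaling form $\rho\sim|\delta|^{(3-z)\nu}f_\pm(E|\delta|^{-\nu z})$ [3,6]. With the exponents defined by that form,

$$z=3/\alpha,\qquad \nu=\alpha/3 .$$

The crossover energy below which scaling fails, called $E^*$ in Ref. [6], is exactly zero. On the semi-metal side the $E^2$ term is subleading to Eq. (8). It has its own exponent, $\rho''(0)\sim|\delta|^{-3(2-\alpha)/2}$ for $\alpha<2$.

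The table lists some examples. The critical energy dependence is that of the leading term of $N(E)$.

| Distribution | $W_c$ | $\rho(0)$ above $W_c$ | $\rho(E)$ at $W_c$ | $\rho''(0)$ below $W_c$ |
|---|---|---|---|---|
| Box, $\alpha=1$ | $w/\sqrt3$ | jump | constant | $\lvert\delta\rvert^{-3/2}$ |
| Semicircle, $\alpha=3/2$ | $w/2$ | $\delta^{1/2}$ | $\lvert E\rvert^{1/2}$ | $\lvert\delta\rvert^{-3/4}$ |
| Triangle, $\alpha=2$ | $w/\sqrt6$ | $\delta$ | $\lvert E\rvert$ | $\ln^{3/2}(1/\lvert\delta\rvert)$ |

Binary disorder is covered by Theorem 2. It gives a semi-metal on both sides of $W=w$, and Eq. (7) yields $\rho''(0)\propto|W-w|^{-3}$. The peak in $\rho''(0)$, whose finite height measures the avoidance in Ref. [6], has become a divergence.

The critical regime survives small departures from Eq. (1). Add any perturbation of norm at most $\varepsilon$, such as a random potential on $B$. Each eigenvalue moves by at most $\varepsilon$, so the new counting function lies between $N(E-\varepsilon)$ and $N(E+\varepsilon)$. Equation (8) then still holds to leading order for $\varepsilon\ll E\ll1$. The scaling window can thus be made arbitrarily many decades wide with disorder on every site.

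In conclusion, avoidance is not an inevitable consequence of short range potential disorder in three dimensions. In the model (1) the tail of the distribution decides whether the transition is avoided, and when it is not, the edge of the distribution fixes the exponents. This QCP occurs when a band of quasi-localized states reaches the node. It is not the perturbative fixed point, so our results do not refine the estimates of $z$ and $\nu$ in Ref. [6] for equal disorder on all sites. We have also not determined whether the metal is diffusive.

## Supplemental Material

Here we prove Theorems 1–3 from Eq. (4). We first collect counting estimates, then treat the Dirac states, and finally the resonances.

All operators act on one coset, relabeled as $\mathbb Z^3$. On bonds $e=(e_-,e_+)$ let $\nabla_ef=[f(e_+)-f(e_-)]/2$. Then $K=\nabla^*\nabla$ and $Ks=3s$. Let $G$ and $G_\mu$ be the kernels of $K^{-1}$ and $(K+\mu^2)^{-1}$, so that $G(0)=\|\nabla G\|_{\ell^2}^2=c$.

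The symbol $\mathbb E$ is the disorder average, and $\langle\cdot\rangle$ also averages over the two signs of $s$. Constants $C$ do not depend on $E$ or on the auxiliary parameters $\theta,\mu,m,\Lambda$. The symbols $O$ and $o$ refer to $E\to0$ with the other free parameters fixed.

*Counting estimates:* For a quadratic form $Q$, $\mathfrak n[Q]$ is the limit of $\mathbb E\,n_-(Q|_\Omega)/|\Omega|$ over large cubes $\Omega$. Cutting the bonds across a surface is a perturbation whose rank is proportional to the area. The limit therefore exists for the stationary forms used below and is independent of boundary conditions.

Since $n_-(Q+Q')\le n_-(Q)+n_-(Q')$, any potentials $U$ and $R$ satisfy

$$\mathfrak n[(a+\theta)K-U]-\mathfrak n[\theta K+R]\;\le\;\mathfrak n[aK-U-R]\;\le\;\mathfrak n[(a-\theta)K-U]+\mathfrak n[\theta K-R]. \tag{S1}$$

The symbol of $K$ on the coset is $q^2/4+O(q^4)$, so for a small constant $\epsilon>0$,

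$$\mathfrak n[aK-\epsilon]\simeq\frac4{3\pi^2}(\epsilon/a)^{3/2}. \tag{S2}$$

We use two standard inequalities. The first is the Cwikel–Lieb–Rozenblum (CLR) bound on $\mathbb Z^3$ [16],

$$n_-(K-U)\le C\sum_xU_+(x)^{3/2}.$$

The second is the Marcinkiewicz–Zygmund inequality combined with Minkowski's inequality: for independent centered $\xi_y$ and $g\in\ell^2$,

$$\Big\|\sum_yg_y\xi_y\Big\|_{L^3}\le C\|g\|_{\ell^2}\sup_y\|\xi_y\|_{L^3}. \tag{S3}$$

The following lemma uses the familiar device of writing an oscillating potential as a divergence [17].

**Lemma.** *Let $0<\theta\le1$. If $R=\nabla^*F+R'$, then*

$$\mathfrak n[\theta K\pm R]\le C\big(\theta^{-3}\langle|F|^3\rangle+\theta^{-3/2}\langle|R'|^{3/2}\rangle\big). \tag{S4}$$

*If the $R_x$ are independent, with a law that depends only on $s_x$, then*

$$\mathfrak n[\theta K\pm R]\le C\big(\theta^{-3}\langle|R|^3\rangle+\theta^{-3/2}|\langle R\rangle|^{3/2}\big). \tag{S5}$$

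*Proof.* For finitely supported $f$, summation by parts gives

$$\Big|\sum_x(\nabla^*F)|f|^2\Big|\le\sum_e|F_e|\,|\nabla_ef|\big(|f(e_+)|+|f(e_-)|\big)\le\frac\theta2\langle f,Kf\rangle+\frac1\theta\sum_x|f(x)|^2\sum_{e\ni x}F_e^2 .$$

Hence $\theta K\pm R\ge\frac\theta2K-\theta^{-1}\sum_{e\ni x}F_e^2-|R'|$. The CLR bound, applied with the potential restricted to $\Omega$, gives (S4).

For (S5), write $R=\langle R\rangle+\tau s+\xi$ with $\xi=R-\mathbb ER$ and $|\tau|\le\langle|R|\rangle$. Take $R'=\langle R\rangle$ and $F=\tau\nabla s/3+(\nabla G)*\xi$. By (S3) the convolution converges in $L^3$, and $\langle|F|^3\rangle\le C\langle|R|^3\rangle$. ∎

*Proof of Theorem 2:* Suppose first that $w<\infty$, or that $V$ is bounded. Then $M(E)=0$ for small $E$, and uniformly

$$U=ET_0+E^2T_1+O(E^3)$$

with bounded $T_0$ and $T_1$. For $w<\infty$, Eq. (3) gives $T_0=sw(1-X)$ and $T_1=X^2$, where $X=w/(w-sV)$ has the same law on every site. For $w=\infty$, $T_0=-V$ and $T_1=1$.

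In both cases $T_0=\tau s+\xi$, where the $\xi_x$ are independent and centered. The constant $Z$ of the theorem is

$$Z=\langle T_1\rangle+c\langle\xi^2\rangle+\tau^2/3 .$$

We remove the term linear in $E$ with a corrector, as in the homogenization of large potentials [18]. Fix $\mu>0$ and set

$$\varphi=(K+\mu^2)^{-1}T_0,\qquad h=1+E\varphi .$$

The function $\varphi$ is bounded, so $h=1+O(E)$. The substitution $f=hg$ preserves $n_-$ on each cube and gives

$$\langle f,(K-U)f\rangle=\sum_eh(e_+)h(e_-)|\nabla_eg|^2-\sum_x\big(Uh^2-hKh\big)|g|^2 .$$

Expanding in $E$,

$$Uh^2-hKh=E\mu^2\varphi+E^2Y+O(E^3),\qquad Y=T_1+2\varphi T_0-\varphi K\varphi .$$

The mean of $Y$ is

$$Z_\mu=\langle T_1\rangle+\langle\xi^2\rangle\int\frac{d^3q}{(2\pi)^3}\frac{K+2\mu^2}{(K+\mu^2)^2}+\tau^2\frac{3+2\mu^2}{(3+\mu^2)^2},$$

which tends to $Z$ as $\mu\to0$.

Put $R=Uh^2-hKh-Z_\mu E^2$. For small $E$ the bond weights lie in $[1-\theta,1+\theta]$. By (S1),

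$$\mathfrak n[(1+2\theta)K-Z_\mu E^2]-\mathfrak n[\theta K+R]\le\mathfrak n[K-U]\le\mathfrak n[(1-2\theta)K-Z_\mu E^2]+\mathfrak n[\theta K-R]. \tag{S6}$$

It remains to bound the terms containing $R$. First, $\mu^2\varphi=\nabla^*F_\mu$ with

$$F_\mu=\frac{\mu^2\tau}{3(3+\mu^2)}\nabla s+\nabla(G-G_\mu)*\xi .$$

By dominated convergence,

$$\|\nabla(G-G_\mu)\|^2_{\ell^2}=\int\frac{d^3q}{(2\pi)^3}\frac{\mu^4}{K(K+\mu^2)^2}\to0\quad(\mu\to0).$$

So (S3) gives $\langle|F_\mu|^3\rangle\to0$.

Second, $Y-Z_\mu=K\chi+m^2\chi$, where $\chi=(K+m^2)^{-1}(Y-Z_\mu)$ is bounded. If $s$ is given a random overall sign, $Y$ is stationary and ergodic. The mean ergodic theorem then gives $\langle|m^2\chi|^2\rangle\to0$ as $m\to0$.

Apply (S4) with $F=EF_\mu+E^2\nabla\chi$ and $R'=E^2m^2\chi+O(E^3)$:

$$\limsup_{E\to0}E^{-3}\,\mathfrak n[\theta K\pm R]\le C\big(\theta^{-3}\langle|F_\mu|^3\rangle+\theta^{-3/2}\langle|m^2\chi|^{3/2}\rangle\big).$$

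Insert this and (S2) in (S6). Taking $E\to0$, $m\to0$, $\mu\to0$ and $\theta\to0$, in that order, proves Eq. (6).

Finally let $w=\infty$ and let $V$ be unbounded. Split $V=V_<+V_>$ according to whether $|V|\le v_0$. Both parts are centered. By (S5),

$$\mathfrak n[\theta K\pm EV_>]\le C\theta^{-3}E^3\langle|V_>|^3\rangle .$$

The bounded case applies to $(1\pm\theta)K-E^2+EV_<$ after division by $1\pm\theta$. Use (S1), and let $E\to0$, then $v_0\to\infty$, then $\theta\to0$. ∎

*Counting the resonances:* Theorems 1 and 3 both follow from the next estimate.

**Proposition.** *Let $w<\infty$ and $0<\alpha<3$. Let $E\to0$, allowing the law of $V$ to vary with $E$. Suppose that $V_x$ has a density and that $M(r)\le Cr^\alpha$ for all $r\ge E$. Suppose also that the potentials are independent, or that $\alpha=1$ and their two-site densities are uniformly bounded. Then, for every small $\gamma>0$,*

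$$\tfrac12M\big((b-\gamma)E\big)-o(E^\alpha)\le N(E)\le\tfrac12M\big((b+\gamma)E\big)+o(E^\alpha). \tag{S7}$$

*Proof.* Set $y_x=s_xV_x-w$, which has the law of $V-w$ on every site. Then

$$U=sE\Big(w+\frac{w^2}{y-sE}\Big).$$

Fix $\Lambda>b+1$ and call $S=\{x:|y_x|<\Lambda E\}$ the resonant set. Write $U=U_S+R$, where $U_S$ is the restriction of $U$ to $S$.

**Step 1: nonresonant sites.** Off $S$ we have $|R|\le Ew+2Ew^2/|y|$. Summing the hypothesis on $M$ over dyadic ranges of $|y|$ gives

$$\langle|R|^q\rangle\le C\big(E^q+\Lambda^{\alpha-q}E^\alpha\big)\qquad(q>\alpha).$$

In the mean of $R$ the two signs cancel at leading order:

$$|\langle R\rangle|=E^2w^2\,\mathbb E\,\frac{\mathbb 1[|y|\ge\Lambda E]}{y^2-E^2}\le C\big(E^\alpha+E^2\ln(1/E)\big).$$

Since $\alpha<3$, this gives $|\langle R\rangle|^{3/2}=o(E^\alpha)$.

For independent potentials apply (S5), with $q=3$. In the correlated case apply (S4) with $F=0$ and $q=3/2$, which needs no independence. In either case

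$$\lim_{\Lambda\to\infty}\limsup_{E\to0}E^{-\alpha}\,\mathfrak n[\theta K\pm R]=0 . \tag{S8}$$

**Step 2: resonant sites.** Take $\mu=E^{\alpha/2}$, so that $c_\mu\equiv G_\mu(0)\to c$. Let $a>0$ and $0<\theta<c/2$.

Restrict $U_S$ to a cube $\Omega$ while keeping $K$ on $\mathbb Z^3$. This changes the count only by a surface term. For small $E$, $U$ does not vanish on $S$. Let $\iota$ embed $\ell^2(S\cap\Omega)$ in $\ell^2(\mathbb Z^3)$. The two Schur complements of

$$\begin{pmatrix}K+\mu^2&\iota\\ \iota^\dagger&a/U\end{pmatrix}$$

give the Birman–Schwinger identity

$$n_-\big(a(K+\mu^2)-U_S\big)=n_-\big(a/U-c_\mu-\mathcal O\big)-\#\{x\in S\cap\Omega:U_x<0\}. \tag{S9}$$

Here $\mathcal O$ is the off-diagonal part of $\iota^\dagger G_\mu\iota$.

Two distinct sites both lie in $S$ with probability at most $C(\Lambda E)^{2\alpha}$. Also $\sum_xG_\mu(x)^2\le C/\mu$. Hence

$$\mathbb E\,\mathrm{tr}\,\mathcal O^2=|\Omega|\,O(E^{3\alpha/2}).$$

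The matrix $\mathcal O$ is the sum of a matrix of norm at most $\theta$ and a matrix of rank at most $\theta^{-2}\mathrm{tr}\,\mathcal O^2$. Up to that rank, the first term on the right of (S9) lies between the numbers of sites with $a/U<c_\mu-\theta$ and with $a/U<c_\mu+\theta$. The sites with $U<0$ satisfy both conditions and cancel against the second term. Therefore

$$\Pi(c_\mu-\theta)-o(E^\alpha)\le\mathfrak n[a(K+\mu^2)-U_S]\le\Pi(c_\mu+\theta)+o(E^\alpha), \tag{S10}$$

where $\Pi(t)=\langle\mathbb 1[x\in S,\ 0<a/U_x<t]\rangle$.

On $S$ we have $U=Ew^2[1+O(E)]/(sy-E)$. The condition $0<a/U<t$ therefore reads

$$E<sy<\big[1+tw^2/a+O(E)\big]E .$$

For $a$ near 1 and $t$ near $c$, this interval lies inside the resonant range. Averaging over $s=\pm1$ shows that $\Pi(t)$ lies between the two values

$$\tfrac12\big[M\big((b\mp\gamma)E\big)-M(E)\big] \tag{S11}$$

once $|a-1|$, $|t-c|$ and $E$ are small enough in terms of $\gamma$.

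**Step 3: assembling the bounds.** By (S1) and monotonicity,

$$\mathfrak n[K-U]\le\mathfrak n[(1-2\theta)(K+\mu^2)-U_S]+\mathfrak n[\theta K-\mu^2]+\mathfrak n[\theta K-R],$$

$$\mathfrak n[K-U]\ge\mathfrak n[(1+\theta)(K+\mu^2)-U_S]-\mathfrak n[\theta K+R].$$

By (S2), $\mathfrak n[\theta K-\mu^2]=O(E^{3\alpha/2})$. Given $\gamma$, choose $\theta$ small and insert (S10) and (S11). Let $E\to0$ and then $\Lambda\to\infty$, using (S8). Adding $M(E)/2$ as in Eq. (4) gives (S7). ∎

*Proof of Theorem 1:* Continuity of $p$ at $w$ gives $M(r)=2p(w)r+o(r)$, and hence $M(r)\le Cr$ for all $r$. Apply the Proposition with $\alpha=1$ and let $\gamma\to0$. ∎

*Proof of Theorem 3:* The upper edge of the distribution of $V$ is at $w(1+\delta)$. At a distance $t$ below it, the density is $p_0t^{\alpha-1}[1+o(1)]$ as $t,\delta\to0$.

(a) For $\delta<0$, Theorem 2 applies, and $X=w/(t+w|\delta|)$. For $\alpha<2$,

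$$\langle X^2\rangle\simeq p_0w^2\int_0^\infty\frac{t^{\alpha-1}\,dt}{(t+w|\delta|)^2}=p_0w^\alpha\,\Gamma(\alpha)\Gamma(2-\alpha)\,|\delta|^{\alpha-2}.$$

For $\alpha=2$ the same integral, cut off at $t\sim1$, gives $p_0w^2\ln(1/|\delta|)$. For $\alpha>2$, $\langle X^2\rangle$ is bounded.

The mean $\langle X\rangle$ is bounded for $\alpha>1$, logarithmic for $\alpha=1$, and $O(|\delta|^{\alpha-1})$ for $\alpha<1$. Thus $\langle X\rangle^2=o(\langle X^2\rangle)$ whenever $\alpha\le2$, and Eq. (7) gives $Z\simeq b\langle X^2\rangle$.

(b) For $\delta>0$ the density is continuous and positive at $w$, which lies a distance $w\delta$ below the edge. Apply Theorem 1.

(c) If $|\delta|\le CE$, then $M(r)\le C(|\delta|+r)^\alpha\le Cr^\alpha$ for $r\ge E$, so the Proposition applies. For $r$ of order $E$,

$$M(r)=\frac{p_0}{\alpha}\big[(w\delta+r)_+^\alpha-(w\delta-r)_+^\alpha\big]+o(E^\alpha).$$

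Insert this in (S7) and let $\gamma\to0$ to obtain Eq. (8). ∎
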